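\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pr}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}{Question}

\def\P{{\mathbb P}}
\def\E{{\mathbb E}}
\def\Var{{\rm Var}\,}
\def\EO{{\rm EO}}
\def\RT{{\rm RT}}
\def\ee{\epsilon}
\def\Cox{\hfill \Box}
\newcommand{\av}[1]{\langle #1 \rangle}

\begin{document}

\begin{titlepage}
\begin{center}
{\large \bf Cliques have the most Eulerian orientations among regular graphs}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vfill

\noindent{\bf ABSTRACT:}
Let $G$ be a simple graph on $n$ vertices, regular of even degree $d$,
and let $\RT(d+1)$ be the number of regular tournaments on $d+1$ labelled
vertices.  A conjecture of Schrijver from 1983 asserts that $G$ has at most
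$\RT(d+1)^{n/(d+1)}$ Eulerian orientations.  This was recently proved for
$d=4$~\cite{SVY}.  We prove it for every $d$, with equality only for
disjoint unions of cliques.  For connected graphs we improve the bound by
an exponential factor whose rate is asymptotically best possible.  The
proof rests on explicit local Gaussian estimates that follow from real
stability of the generating polynomial of the out-degrees.

\vfill
\end{titlepage}

\section{Introduction}

Let $G$ be a simple graph with vertex set $V$, $|V| = n$, whose degrees
$d_v$ are positive and even.  Orient the edges by independent fair coin
flips, and let $X_v$ be the out-degree of $v$ minus its in-degree.  The
orientation is {\em Eulerian} if every $X_v$ is zero.  Write $\EO(G)$ for
the number of Eulerian orientations, which is the partition function of
the ice model on $G$, and put $\RT(d+1) := \EO(K_{d+1})$.  A vertex of
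degree $d$ is balanced with probability $b(d) := 2^{-d} \binom{d}{d/2}$.
Pauling's estimate for the entropy of ice treats these events as
independent, and its error is measured by
$$\Lambda(G) := \log \frac{\P(X_v = 0 \mbox{ for all } v)}
   {\prod_v b(d_v)} \, .$$
Lieb and Wu~\cite{LW} and Schrijver~\cite{Sch} showed that
$\Lambda(G) \geq 0$.  In the other direction, Schrijver~\cite{Sch}
conjectured an analogue of Br\`egman's inequality for permanents:
\begin{equation} \label{eq:conj}
\EO(G) \leq \prod_{v \in V} \RT(d_v+1)^{1/(d_v+1)} \, .
\end{equation}

Much of the work on~\eqref{eq:conj} concerns $d$-regular graphs, for which
it predicts that the maximum of $\Lambda(G)/n$ is asymptotic to
$(\log d)/d$.  Las Vergnas~\cite{LV} proved a bound of order
$(\log d)/g$, where $g$ is the girth.  Isaev, McKay and Zhang~\cite{IMZ}
obtained $\Lambda(G)/n \leq 21/22$, checked~\eqref{eq:conj} by computer for
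small graphs, and conjectured the weaker statement that
$\Lambda(G)/n \to 0$ as $d \to \infty$.  That statement was proved
in~\cite{HIMZ} for graphs with few short closed trails, and a
machine-generated solution without this hypothesis is reported
in~\cite[Appendix~E.3]{bench}.  The exact inequality is immediate for
$d=2$.  For $d=4$ it was proved by Srimani, Verstraete and
Yang~\cite{SVY}, who also showed that equality forces every component to
be $K_5$; see~\cite{BS} for related bounds on connected 4-regular graphs.

A real polynomial is {\em stable} if it does not vanish when all its
arguments lie in the open upper half plane.  Ghosh, Liggett and
Pemantle~\cite{GLP} showed that stability of a probability generating
function is enough to force Gaussian behavior.  One passes to
one-dimensional statistics, whose zeros are controlled by stability, and
after that only variances need to be estimated.  (The optimal variance
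hypothesis was found later in~\cite{MS}.)  The out-degrees of a random
orientation have the stable generating polynomial
$\prod_{uw} (z_u + z_w)/2$.  This fact has been used to prove {\em lower}
bounds on $\EO(G)$; see the survey~\cite{CS}.  We use it in the manner
of~\cite{GLP}.  The number of coordinates is now unbounded, so we condition
on the events $\{X_v = 0\}$ one at a time.  Stability survives the
conditioning, and it bounds each conditional probability by a Gaussian
density with no error term.

Our main result, Theorem~\ref{th:main}, is~\eqref{eq:conj} for regular
graphs of every degree.  The conjecture for unequal degrees is not settled
here.  Section~\ref{sec:ext} gives a stronger bound for connected graphs,
and Section~\ref{sec:complete} proves two estimates for complete and nearly
complete graphs that are used in the main argument.

\section{Main result}

\begin{thm} \label{th:main}
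Let $d \geq 2$ be even and let $G$ be a simple $d$-regular graph on $n$
vertices.  Then
$$\EO(G) \leq \RT(d+1)^{n/(d+1)} \, ,$$
with equality if and only if every component of $G$ is $K_{d+1}$.
\end{thm}

The argument runs as follows.  Given that some other vertices are balanced,
$X_v$ is a sum of independent signs (Lemma~\ref{lem:factor}).  Its variance
can be bounded from below by counting the unconstrained edges at the
neighbors of $v$ (Lemma~\ref{lem:var}), and the variance bounds the
probability that $X_v = 0$ (Lemma~\ref{lem:upper}).  An induction
multiplies these bounds together (Lemma~\ref{lem:ind}).  The result
overestimates $\Lambda(K_{d+1})$ by less than $0.081$, and this loss is
incurred only once per component.  Every vertex beyond the first $d+1$
yields a saving, and we check that the savings exceed the loss.

The cases $d \leq 4$ being known, assume from now on that $d \geq 6$, and
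set $N := d-1$ and $L := -\log b(d)$.  We use Stirling's series in the form
\begin{equation} \label{eq:stirling}
\frac{1}{4D} - \frac{1}{24D^3} \leq -\log b(D) - \frac12 \log \frac{\pi D}{2}
   \leq \frac{1}{4D} \qquad (D = 2,4,\ldots) \, .
\end{equation}
For $S \subseteq V$ let $B_S$ be the event that $X_u = 0$ for all
$u \in S$, and let $Z(S) := \P(B_S)/b(d)^{|S|}$.  For $v \in S$, let
$k_S(v)$ be the number of neighbors of $v$ outside $S$, and define
$$\ell_S(v) := \log \frac{Z(S)}{Z(S-v)} \, , \qquad
   x_S(v) := d - \Var(X_v \mid B_{S-v}) \, .$$
Thus $\Lambda(G) = \log Z(V)$, and $\ell_V(v) = L$ because
$\sum_u X_u = 0$.

Angle brackets denote expectation with respect to $\tau = \tan\theta$,
where $\theta$ has density $\cos^d\theta / (\pi b(d))$ on
$(-\pi/2,\pi/2)$.  The beta integral gives, for $j \leq d/2$,
$$w_j := \av{\tau^{2j}} = \prod_{i=0}^{j-1} \frac{2i+1}{N-2i} \, .$$
Up to normalization these are the vertex weights in the subgraph expansion
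of~\cite{BC}.  For integers $s \leq d/2$ it follows that
\begin{equation} \label{eq:series}
\av{(1+\delta\tau^2)^s} = \sum_{j=0}^s b(2j) \, \delta^j
   \prod_{i=0}^{j-1} \frac{2s-2i}{N-2i} \, .
\end{equation}

\begin{lem} \label{lem:factor}
Let $v \in S$, $k = k_S(v)$ and $s = \lfloor (d-k)/2 \rfloor$.  There are
$r_1, \ldots, r_s \in [0,1]$ such that
$$\E (e^{i\theta X_v} \mid B_{S-v}) = \cos^d\theta \; \Phi(\tan\theta) \, ,
   \qquad \Phi(\tau) := \prod_{j=1}^s (1 + r_j \tau^2) \, .$$
Consequently $x_S(v) = 2\sum_j r_j$ and $\ell_S(v) = \log \av{\Phi}$.
If $k \geq 2$ and $Y$ is the net outflow from $v$ along its $k$ edges
leaving $S$, then
\begin{equation} \label{eq:Y}
\E (Y^2 \mid B_S) = k - k(k-1) \, c_S(v) \, , \qquad
   c_S(v) := \frac{\av{\tau^2 \Phi}}{\av{\Phi}} \geq \frac1N \, .
\end{equation}
\end{lem}

\noindent{\sc Proof:}
Given $B_{S-v}$, the $k$ edges from $v$ to $V \setminus S$ remain fair and
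independent of all other edges.  They contribute $\cos^k\theta$.  Delete
them and form the stable polynomial $\prod_{uw}(z_u+z_w)$ of the remaining
graph.  Differentiation and substitution of a real value for a variable
each take a stable polynomial to a stable polynomial or to zero (see,
e.g.,~\cite{BBL}).  Use these operations to extract the coefficient of
$z_u^{d/2}$ for each $u \in S-v$, and then set $z_w = 1$ for $w \notin S$.
The result is not zero, since $G$ has an Eulerian orientation, so it is a
real-rooted polynomial in $z_v$ with nonnegative coefficients.

The out-degree of $v$ on its other $d-k$ edges is therefore distributed as
a sum of $d-k$ independent Bernoulli variables, possibly degenerate.  Their
means are determined by the law, and reversing all edges shows that the
multiset of means is invariant under $p \mapsto 1-p$.  A pair $\{p,1-p\}$
contributes $\cos^2\theta + (2p-1)^2 \sin^2\theta$ to the characteristic
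function, and an unpaired $1/2$ contributes $\cos\theta$.  This proves the
factorization.

The formula for $x_S(v)$ follows by differentiating twice.  Since $X_v$ is
even, the formula for $\ell_S(v)$ follows by Fourier inversion on
$(-\pi/2,\pi/2)$.  Inserting the signs of two of the $k$ fair edges into
the expectation multiplies the integrand by $-\tau^2$, which gives the
identity in~\eqref{eq:Y}.  Finally, $\Phi$ is increasing in $\tau^2$, so
$c_S(v) \geq \av{\tau^2} = 1/N$.
$\Cox$

\medskip

Define
$$\beta_k := \frac{1 - k/N}{k+1} \, , \qquad
   \phi(y) := -\frac12 \log(1-y) \, ,$$
with $\phi(y) = \infty$ for $y \geq 1$.

\begin{lem} \label{lem:var}
Let $v \in S$.  For each neighbor $u \in S$ of $v$, write $k_u = k_S(u)$
and let $Y_u$ be the net outflow from $u$ along its $k_u+1$ edges leaving
$S-v$.  With sums over these $u$ and expectations conditional on $B_{S-v}$,
\begin{equation} \label{eq:var}
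x_S(v) = \sum_u \E \left( \frac{Y_u}{k_u+1} \right)^2
   - \E \left( \sum_u \frac{Y_u}{k_u+1} \right)^2
   \leq \sum_u \beta_{k_u} \, .
\end{equation}
\end{lem}

\noindent{\sc Proof:}
Condition also on the orientations of the edges inside $S-v$, which
determine the $Y_u$.  The edges leaving $S-v$ at any one vertex are then
exchangeable, and those at different vertices are independent.  Because $G$
is simple, $X_v$ is now a sum of $d$ independent signs.  The sign of $vu$
has mean $-Y_u/(k_u+1)$ for $u \in S$, and the other signs are fair.  The
identity is the law of total variance.  The inequality follows
from~\eqref{eq:Y} applied to $u \in S-v$; when $k_u = 0$ we have simply
$Y_u^2 = 1 = \beta_0$.
$\Cox$

\medskip

The next lemma is the local Gaussian upper bound.  Put
$$\psi(x) := \log \Big\langle \Big( 1 + \frac{x\tau^2}{d-2} \Big)^{d/2-1}
   \Big\rangle \, , \qquad
  \Psi(x) := \log \Big\langle \Big( 1 + \frac{x\tau^2}{d} \Big)^{d/2}
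   \Big\rangle \, .$$

\begin{lem} \label{lem:upper}
Let $v \in S$ and $x = x_S(v)$.
\begin{enumerate}
\item[(i)] We have $\ell_S(v) \leq \Psi(x)$.  If $k_S(v) \geq 1$, then
$x \leq d-2$ and $\ell_S(v) \leq \psi(x)$.
\item[(ii)] On $[0,d-2]$ the function $\psi$ is convex and at most
$\phi(\cdot/N)$.  Also $\psi(d/2-1) \geq \log(5/4)$ and
$\psi(d-2) = L - \log 2$.
\item[(iii)] If $d \geq 22$ and $0 \leq \delta \leq 1/2$, then
$\Psi(d\delta) \leq \phi(\delta) + 0.63/d$.
\end{enumerate}
\end{lem}

\noindent{\sc Proof:}
Part~(i) is the arithmetic-geometric mean inequality, applied to $\Phi$
after padding the list of the $r_j$ with zeros.

For~(ii), let $s = d/2-1$ and $F(\delta) = \av{(1+\delta\tau^2)^s}$.  Each
ratio in~\eqref{eq:series} is at most $(d-2)/N$, and
$\sum_j b(2j) y^j = (1-y)^{-1/2}$.  Hence $\psi \leq \phi(\cdot/N)$.  The
first three terms of~\eqref{eq:series} give
$F(1/2) \geq 1 + \frac15 + \frac1{20}$, and $F(1) = b(2)/b(d)$.

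If $d=6$ then $F = 1 + 2\delta/5 + \delta^2/5$, and
$FF'' - (F')^2 = 2(1-\delta)(3+\delta)/25 \geq 0$.  If $d \geq 8$, fix
$\delta \in (0,1)$, reweight the law of $\tau$ by $(1+\delta\tau^2)^s$, and
let $\omega = |\tau| (1+\delta\tau^2)^{-1/2}$.  Then $F'/F = s\,\E\omega^2$
and $F''/F = s(s-1)\,\E\omega^4$.  The density of $\omega$ on
$(0,\delta^{-1/2})$ is proportional to
$$(1-\delta\omega^2)^{1/2} \, \big(1 + (1-\delta)\omega^2\big)^{-s-2} \, .$$
This is decreasing, so $\omega$ is a mixture of uniform laws on intervals
$[0,t]$, and $\E\omega^4 \geq \frac95 (\E\omega^2)^2$.  Since
$\frac95 (s-1) \geq s$, the function $\log F$ is convex.

For~(iii), let $q_j(d) := d \, \big[ \prod_{i<j} (1 + 1/(N-2i)) - 1 \big]$
for $d \geq 2j$.  Expanding the product shows that $q_j$ decreases in $d$.
Thus $q_j(d) \leq q_j(22)$ for $j \leq 11$, while
$b(2j) q_j(d) \leq b(2j) q_j(2j) \leq 2j$ for all $j$.  For $j \geq 1$ the
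function $\delta^j \sqrt{1-\delta}$ increases on $[0,1/2]$.
So~\eqref{eq:series} gives
$$e^{\Psi(d\delta)} \sqrt{1-\delta} \leq 1 + \frac{1}{d\sqrt2}
   \left( \sum_{j=1}^{11} \frac{b(2j) q_j(22)}{2^j}
   + \sum_{j \geq 12} \frac{2j}{2^j} \right) .$$
The two sums are less than $0.868$ and $0.013$ respectively.
$\Cox$

\medskip

For $1 \leq k \leq d$ define
$$y_k := \frac{(d-k)\beta_k}{N} = \frac{(d-k)(d-k-1)}{(k+1)N^2} \, , \qquad
  \gamma_k := \phi(y_k) \, , \qquad
  f_k := \frac{\gamma_k + \cdots + \gamma_d}{d+1-k} \, .$$
Here $\gamma_k$ is the bound that the last two lemmas give for $\ell_S(v)$
when $G = K_{d+1}$ and $k_S(v) = k$.  Let $\Gamma := \sum_k \gamma_k = d f_1$
and
$$\kappa := \frac{d(L - \log 2) - 2\log(5/4)}{(d-2)N} \, , \qquad
  h_1(I) := \kappa I \, , \qquad
  h_2(I) := \frac{\gamma_1 I}{N} + \phi\Big(\frac IN\Big) \, .$$
The following induction deletes a vertex of extreme degree and compares
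with a product of clique terms.  This scheme is modeled on the proof by
Sah, Sawhney, Stoner and Zhao~\cite{SSSZ} that cliques maximize
ferromagnetic partition functions with nonnegative weights.

\begin{lem} \label{lem:ind}
Let $G$ be connected and $S \neq V$.  Call $u \in S$ {\em interior} if
$k_S(u) = 0$, and let $I$ be the number of interior vertices.  For both
$h = h_1$ and $h = h_2$,
\begin{equation} \label{eq:ind}
\log Z(S) \leq \sum_{u \in S} f_{\max\{k_S(u),1\}} + h(I) \, .
\end{equation}
\end{lem}

\noindent{\sc Proof:}
Write $H(a,\beta) := \phi(a\beta/N)/a$.  We first show that
\begin{equation} \label{eq:edge}
H(d-k,\beta_j) \leq f_j - f_{j+1} + \frac{f_k}{d-k}
   \qquad (1 \leq k \leq j \leq N) \, .
\end{equation}
Let $g_j := f_j/(d-j)$.  The definition of $f_j$ gives
$f_j - f_{j+1} = H(d-j,\beta_j) - g_j$.  By telescoping, it is enough to
prove that $H(a,\beta_j) - H(a-1,\beta_j) \leq g_l - g_{l+1}$ whenever
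$k \leq l < j$ and $a = d-l$.  The ratio $\gamma_t/((d-t)(d-t-1))$
decreases in $t \leq d-2$, and its value $q$ at $t=l$ is at least
$1/(2(l+1)N^2)$.  Therefore $\sum_{t>l} \gamma_t \leq q\,a(a-1)(a-2)/3$ and
$$g_l - g_{l+1} = \frac{(a-1)\gamma_l - 2\sum_{t>l}\gamma_t}{(a+1)a(a-1)}
   \geq \frac q3 \geq \frac{1}{6(l+1)N^2} \, .$$
On the other hand, comparison of power series gives
$(\phi(y)/y)' \leq \frac14 (1-y)^{-2}$.  As $\beta_j \leq 1/(l+2)$, the
derivative of $H(\cdot,\beta_j)$ on $(0,N]$ is at most
$$\frac{\beta_j^2}{4N^2(1-\beta_j)^2} \leq \frac{1}{4(l+1)^2N^2}
   \leq \frac{1}{8(l+1)N^2} \, .$$
This proves~\eqref{eq:edge}.

Now induct on $|S|$, the empty set being trivial.  We may assume
$h(I) < \infty$.  By connectivity some vertex of $S$ is not interior.
Choose such a vertex $v$ with $k = k_S(v)$ as small as possible, and let
$a = d-k$.  If $a=0$, deleting $v$ changes neither side of~\eqref{eq:ind}.
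Otherwise let $v$ have $i$ interior neighbors, and let $W$ be the set of its
other $a-i$ neighbors in $S$.  We claim that
\begin{equation} \label{eq:step}
\ell_S(v) \leq h(i) + \sum_{u \in W} H(a,\beta_{k_u}) \, .
\end{equation}

For $h_1$, let $\tilde\psi$ agree with $\psi$ on $[0,d/2-1]$ and continue
linearly through the point $(d-2, L-\log 2)$.  By
Lemma~\ref{lem:upper}(ii), $\tilde\psi$ is increasing and convex, it
dominates $\psi$ on $[0,d-2]$, and $\tilde\psi(N) \leq N\kappa$.
Lemmas~\ref{lem:var} and~\ref{lem:upper}(i) and Jensen's inequality give
$$\ell_S(v) \leq \tilde\psi\Big(i + \sum_{u \in W} \beta_{k_u}\Big)
   \leq \frac ia \, \tilde\psi(a)
   + \frac1a \sum_{u \in W} \tilde\psi(a\beta_{k_u}) \, .$$
Here $\tilde\psi(a)/a \leq \tilde\psi(N)/N \leq \kappa$.  Also
$a\beta_{k_u} \leq N\beta_1 = d/2-1$, so
$\tilde\psi(a\beta_{k_u}) \leq \phi(a\beta_{k_u}/N)$,
and~\eqref{eq:step} follows.

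For $h_2$, let $\bar\beta \leq \beta_1$ be the mean of the $\beta_{k_u}$
over $W$, or zero if $W$ is empty.  Since $a \leq N$,
$$1 - \frac{i + (a-i)\bar\beta}{N} \geq
   \Big(1 - \frac iN\Big) \Big(1 - \frac{a\bar\beta}{N}\Big) \, .$$
Hence $\ell_S(v) \leq \phi(i/N) + aH(a,\bar\beta)$.  Now
$iH(a,\bar\beta) \leq iH(N,\beta_1) = i\gamma_1/N$, and
$(a-i)H(a,\bar\beta) \leq \sum_W H(a,\beta_{k_u})$ by convexity.  This
proves~\eqref{eq:step} for $h_2$.

When $v$ is deleted, the right side of~\eqref{eq:ind} decreases by
$$f_k + \sum_{u \in W} (f_{k_u} - f_{k_u+1}) + h(I) - h(I-i) \, .$$
As $h$ is convex and $h(0)=0$, we have $h(I) - h(I-i) \geq h(i)$.  The
choice of $v$ ensures $k_u \geq k$ on $W$.  By~\eqref{eq:edge}
and~\eqref{eq:step} the decrease is at least $\ell_S(v)$, which completes
the induction.
$\Cox$

\medskip

\noindent{\sc Proof of Theorem}~\ref{th:main}:
Define $\lambda$ and $\ee$ by
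\begin{equation} \label{eq:eps}
\Lambda(K_{d+1}) = (d+1)\lambda = L + \Gamma - \ee \, .
\end{equation}
Both sides of the asserted inequality are multiplicative over components.
It therefore suffices to take $G$ connected, with $n = d+1+m$ and
$m \geq 1$, and to prove that
$$\Delta := \Lambda(G) - \Lambda(K_{d+1}) < m\lambda \, .$$
Fix a vertex $v_0$.  In $V - v_0$ there are $d$ vertices with one outside
neighbor and $m$ interior vertices.  Since $\ell_V(v_0) = L$,
Lemma~\ref{lem:ind} yields
\begin{equation} \label{eq:first}
\Delta \leq \ee + m f_1 + h(m) \, .
\end{equation}

For $m \leq 3$ we also use a second bound.  Let $v_1$ be an interior vertex
of $V - v_0$, and let $i \leq m-1$ be its number of interior neighbors.  By
Lemma~\ref{lem:var},
$x_{V-v_0}(v_1) \leq i + (d-i)\beta_1 = d(d-2+i)/(2N)$.  In $V - v_0 - v_1$
the numbers of vertices with two, one and no outside neighbors are $d-i$,
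$2i$ and $m-1-i$.  Apply Lemma~\ref{lem:upper}(i) to $v_1$ and
Lemma~\ref{lem:ind} to $V - v_0 - v_1$, and use $\Gamma = \gamma_1 + Nf_2$.
This gives
\begin{equation} \label{eq:second}
\Delta \leq \ee + D_i + (m-1-i) f_1 + h(m-1-i) \, ,
\end{equation}
where
$$D_i := \Psi\Big( \frac{d(d-2+i)}{2N} \Big) - \gamma_1 + f_2
   + i(2f_1 - f_2) \, .$$

\smallskip\noindent{\em Degrees $6 \leq d \leq 20$.}
The exact values of $\RT(d+1)$ in this range are known; see~\cite{McK}
and~\cite{OEIS}.  Every other quantity above is an explicit finite
expression, with $\Psi$ given by~\eqref{eq:series}.  Rounded to four
places, the values are as follows.
$$\begin{array}{r|r|ccc|ccc|c}
d & \log\RT(d+1) & \lambda & \Gamma & \ee & \lambda - D_0 & 2\lambda - D_1
  & 3\lambda - D_2 & \lambda - f_1 - \kappa \\ \hline
6  &   7.8785 & .2092 & .3816 & .0802 & .1029 & .0924 & .0706 & .0269 \\
8  &  14.9880 & .1894 & .4861 & .0779 & .0905 & .1000 & .0994 & .0243 \\
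10 &  24.5997 & .1726 & .5705 & .0735 & .0839 & .1048 & .1178 & .0233 \\
12 &  36.7696 & .1586 & .6417 & .0689 & .0793 & .1068 & .1283 & .0224 \\
14 &  51.5349 & .1468 & .7034 & .0646 & .0754 & .1066 & .1334 & .0213 \\
16 &  68.9219 & .1368 & .7579 & .0608 & .0719 & .1050 & .1348 & .0203 \\
18 &  88.9501 & .1281 & .8068 & .0574 & .0685 & .1025 & .1339 & .0193 \\
20 & 111.6346 & .1206 & .8511 & .0543 & .0654 & .0995 & .1317 & .0184
\end{array}$$
Take $h = h_1$.  In every row $4(\lambda - f_1 - \kappa) > \ee$, and for
$d=6$ the factor~3 suffices.  Thus~\eqref{eq:first} covers $m \geq 4$, and
also $m=3$ when $d=6$.  In each remaining case the table gives
$\ee + D_i < (i+1)\lambda$ for all $i \leq m-1$.  Together with
$f_1 + \kappa < \lambda$, this makes the right side of~\eqref{eq:second}
less than $m\lambda$.

\smallskip\noindent{\em Degrees $d \geq 22$.}
Let $t := \log(d/22) \geq 0$.  We use the estimates
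\begin{equation} \label{eq:num}
1.771 \leq L - \frac t2 \leq 1.783 \, , \qquad
0.866 + 0.42\,t \leq \Gamma \leq \frac12 \log d \, , \qquad
N\ee \leq 1.7 + 0.77\,t \, .
\end{equation}
The first follows from~\eqref{eq:stirling}.  The upper bound on $\Gamma$
follows from $y_k \leq 1/(k+1)$.  For the lower bound, write
$$1 - y_k = \frac{k}{k+1}
   \Big( 1 + \frac2N - \frac{1}{kN} - \frac{k-1}{N^2} \Big) \, ,$$
take logarithms, and sum over $k \leq N$ using $\log(1+y) \leq y$.  This
gives
$$\Gamma \geq \frac12 \log d - \frac34
   + \frac{1}{2N} \Big( \sum_{k \leq N} \frac1k - \frac12 \Big)
   \geq \frac12 \log d - \frac34 + \frac{1.57}{22} \, (1-t) \, .$$
The bound on $\ee$ comes from Proposition~\ref{pr:clique} below: the right
side of~\eqref{eq:clique} is less than $1.7$ at $d=22$, and its derivative
in $t$ is less than $0.5 + 0.086 + 0.182$.

From~\eqref{eq:num} we get $\ee \leq 0.081$, $f_1 \leq 0.071$ and
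\begin{equation} \label{eq:kappa}
(d+1)\kappa \leq \Big( 1 + \frac{4d-2}{(d-2)N} \Big) (L - \log 2)
   \leq L - \log 2 + 0.205 \, e^{-t} \Big( 1.09 + \frac t2 \Big)
   \leq L - 0.46 \, .
\end{equation}
Also $\gamma_1 = \phi(\beta_1) = \frac12 \log(2N/d) \leq \frac12 \log 2$.
Below, factors that decrease in $d$ are bounded by their values at $d=22$.

If $m=1$, Proposition~\ref{pr:party} and Lemma~\ref{lem:upper}(iii) give
$\Delta \leq \ee + 0.63/d$.  By~\eqref{eq:eps} this is less than $\lambda$,
because
$$(d+2)\ee + 0.63 \, \frac{d+1}{d} \leq 2.61 + 0.88\,t
   < 2.63 + 0.92\,t \leq L + \Gamma \, .$$

If $m=2$, use~\eqref{eq:second} with $h = h_2$.  Note that
$\phi(1/2) - \gamma_1 = \phi(1/d)$.  For both $i=0$ and $i=1$,
Lemma~\ref{lem:upper}(iii) gives
$\Delta \leq \ee + 0.63/d + \phi(1/N) + \Gamma/N + \Gamma/d$.  This is less
than $2\lambda$, because
$$(d+3)\ee + (d+1) \Big( \frac{0.63}{d} + \phi\Big(\frac1N\Big) \Big)
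   + \Gamma \Big( \frac2N + \frac1d \Big)
   \leq (2.03 + 0.92\,t) + 1.23 + 0.22 < 2L \, .$$

If $m \geq 3$, use~\eqref{eq:first}.  Since
$(d+1)(\lambda - f_1) = L - \ee - f_1$, we need
\begin{equation} \label{eq:need}
(d+1+m)\ee + (d+1)h(m) + m f_1 < mL
\end{equation}
for one of the two choices of $h$.  For $3 \leq m \leq N/2$ take $h_2$.  It
is convex, so only the endpoints of this real interval need checking.  At
$m=3$ the left side is at most $(2.11 + 0.96\,t) + 2.92 + 0.22 < 3L$.  At
$m = N/2$ it is at most $m(0.26 + 1.14 + 0.08) < mL$.  For $m \geq N/2$ take
$h_1$.  By~\eqref{eq:kappa} the left side is at most
$m(0.26 + L - 0.46 + 0.08) < mL$.
$\Cox$

\begin{question}
Does~\eqref{eq:conj} hold for all degree sequences?
\end{question}

\section{Extensions} \label{sec:ext}

\subsubsection*{Connected graphs}

The extremal graphs in Theorem~\ref{th:main} have as many components as
possible.  The proof also determines, asymptotically in $d$, how much is
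lost by insisting on connectivity: one factor of~2 for every $d+1$ vertices.

\begin{thm} \label{th:connected}
For each even $d \geq 6$ there is $\eta_d \geq 1/6$ such that every
connected simple $d$-regular graph on $n$ vertices satisfies
$$\EO(G) \leq 1.09 \; e^{-\eta_d (q-1)} \, \RT(d+1)^q \, , \qquad
   q := \frac{n}{d+1} \, .$$
One may take $\eta_d = \log 2 - O(d^{-1}\log d)$, and for no $d$ can
$\eta_d$ exceed $\log 2$.
\end{thm}

\noindent{\sc Proof:}
Set $\eta_d := (d+1)(\lambda - f_1 - \kappa) = L - \ee - f_1 - (d+1)\kappa$.
Inequality~\eqref{eq:first} with $h = h_1$ is valid for all $m \geq 0$ and
reads $\Lambda(G) \leq n\lambda + \ee - \eta_d(q-1)$.  In particular
$\ee \geq 0$.  Since $\ee \leq 0.081$ for every $d$, the bound follows.
The table gives $\eta_d \geq 1/6$ for $d \leq 20$, and~\eqref{eq:kappa}
gives it for $d \geq 22$.  The asymptotic value follows
from~\eqref{eq:num} and the definition of $\kappa$.

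For the last assertion, take $q \geq 2$ copies of $K_{d+1}$, delete an edge
$u_jv_j$ from the $j^{th}$ copy, and add the edges $v_ju_{j+1}$, with
indices modulo $q$.  In an Eulerian orientation the new edges all point the
same way around the ring.  Given that direction, each copy can be oriented
in $\RT(d+1)/2$ ways.  This graph therefore has exactly
$2^{1-q}\,\RT(d+1)^q$ Eulerian orientations.
$\Cox$

\subsubsection*{Accuracy of Pauling's estimate}

The constant $21/22$ of~\cite{IMZ} can now be replaced by the optimal one.

\begin{cor}
Every simple regular graph of positive even degree on $n$ vertices satisfies
$\Lambda(G)/n \leq \frac13 \log 2$, with equality only for disjoint unions
of triangles.
\end{cor}

\noindent{\sc Proof:}
By Theorem~\ref{th:main} it suffices to compare the numbers
$\Lambda(K_{d+1})/(d+1)$.  For $d=2$ this is
$\frac13 \log 2 = 0.2310\ldots$, and for $d=4$ it is
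$\frac15 \log(256/81) = 0.2301\ldots$.  For $d \geq 6$ it is less than
$0.21$, by the table and~\eqref{eq:num}.
$\Cox$

\section{Complete and nearly complete graphs} \label{sec:complete}

Two estimates remain to be proved.  Their proofs use only
Lemmas~\ref{lem:factor}--\ref{lem:upper}.  The first is a lower bound on the
number of regular tournaments.  McKay~\cite{McK} determined this number
asymptotically, but we need an explicit error.

\begin{pr}[complete graph] \label{pr:clique}
The number $\ee$ defined in~\eqref{eq:eps} satisfies
\begin{equation} \label{eq:clique}
N\ee \leq \frac12 \log \frac{d+6}{10} + \frac34 \cdot \frac{d-1}{d+2}
   + \frac34 \cdot \frac{d-3}{d+5} \, .
\end{equation}
\end{pr}

\begin{pr}[one extra vertex] \label{pr:party}
If $G$ is $d$-regular on $d+2$ vertices, then
$$\Lambda(G) \leq L + \Gamma + \Psi(d\beta_1) - \gamma_1 \, .$$
\end{pr}

Both depend on the following counterpart of Lemma~\ref{lem:upper}.

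\begin{lem} \label{lem:lower}
Let $\Phi(\tau) = \prod_{j=1}^s (1 + r_j\tau^2)$ with $r_j \in [0,1]$ and
$s \leq d/2-1$.  Put $x = 2\sum_j r_j$ and $c = \av{\tau^2\Phi}/\av{\Phi}$.
Then
\begin{equation} \label{eq:c}
N - \nu x \leq \frac1c \leq N - x \, ,
\end{equation}
where $\nu = d/(d-3)$ if $s \leq d/2-2$ and $\nu = 2d/(d-2)$ if $s = d/2-1$.
If $\sum_j r_j^2 \leq \rho \sum_j r_j$, then
\begin{equation} \label{eq:lower}
\log \av{\Phi} \geq \phi\Big(\frac xN\Big)
   - \frac{3\rho}{4N} \cdot \frac{x}{N-x} \, .
\end{equation}
\end{lem}

\noindent{\sc Proof:}
Write $\Phi = \sum_j e_j \tau^{2j}$.  The recurrence
$(N-2j)w_{j+1} = (2j+1)w_j$ gives
$$N\av{\tau^2\Phi} - \av{\Phi} = \sum_{j=1}^s 2j\,e_j (w_j + w_{j+1})
   = \av{(1+\tau^2)\,\tau\Phi'} \, .$$
Since $r_j \leq 1$, the last expression is at least $x\av{\tau^2\Phi}$.
Newton's inequalities give $(j+1)e_{j+1} \leq (1-j/s)\,e_1 e_j$, so the
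middle expression is at most
$$x \sum_{j=0}^{s-1} e_j w_{j+1} \, \frac{(1-j/s)\,d}{d-3-2j}
   \leq \nu x \av{\tau^2\Phi} \, .$$
This proves~\eqref{eq:c}.

Arrange that $r_1 \geq r_2 \geq \cdots$.  Let
$N_j := N - 2(r_1 + \cdots + r_j) \geq 1$ and $t_j := r_j/N_{j-1}$.
Inserting the factors of $\Phi$ one at a time and applying~\eqref{eq:c} to
the partial products, we get $\av{\Phi} \geq \prod_j (1+t_j)$.  Also
$\phi(x/N) = \sum_j \phi(2t_j)$, and
$$\phi(2t_j) - \log(1+t_j) = -\frac12 \log(1 - 3t_j^2 - 2t_j^3)
   \leq \frac{3t_j^2}{2(1-2t_j)}
   = \frac{3r_j}{4} \Big( \frac{1}{N_j} - \frac{1}{N_{j-1}} \Big) \, .$$
The right sides sum to $\frac34 \int_0^x r(\xi)(N-\xi)^{-2} \, d\xi$, where
$r(\xi)$ takes the values $r_j$ on consecutive intervals of lengths $2r_j$.
This step function is decreasing and has mean at most $\rho$, whereas
$(N-\xi)^{-2}$ is increasing.  Chebyshev's integral inequality now
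gives~\eqref{eq:lower}.
$\Cox$

\medskip

\noindent{\sc Proof of Proposition}~\ref{pr:clique}:
Let $G = K_{d+1}$, and let $\ell_k$ be the value of $\ell_S(v)$ when
$|V \setminus S| = k$.  Then $\ee = \sum_{k=1}^{d-2} (\gamma_k - \ell_k)$,
since both terms vanish for $k \geq d-1$.  Each $u \in S-v$ has $K := k+1$
edges leaving $S-v$.  In the notation of Lemma~\ref{lem:var}, conservation
of flow gives $\sum_u Y_u = 0$ on $B_{S-v}$.

First let $k=1$, so that $Y_u \in \{0,\pm2\}$.  Let $R$ be one more than the
number of $u$ with $Y_u = 0$; it is even.  The vertices with $Y_u \neq 0$
together contribute $-\sum_u Y_u/2 = 0$ to $X_v$.  So, given the $Y_u$, the
variable $X_v$ is a sum of $R$ fair signs, and by Bayes' rule
$$\frac{1}{\P(X_v = 0 \mid B_{S-v})} = \E \Big( \frac{1}{b(R)} \,\Big|\,
   B_S \Big) \, .$$
Given $B_S$, the orientation is a uniform regular tournament.  By symmetry,
two specified edges at $u$ consist of one incoming and one outgoing edge
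with probability $d/(2N)$.  Hence $\E(R \mid B_S) = d/2+1$.  The function
$\sqrt{D}\,e^{1/(4D)}$ is concave for $D \geq 2$, so~\eqref{eq:stirling} and
Jensen's inequality give
\begin{equation} \label{eq:e1}
\gamma_1 - \ell_1 \leq \frac12 \log \frac{N(d+2)}{d^2} + \frac{1}{4(d+2)}
   \leq \frac{3}{4(d+2)} \, .
\end{equation}

Now let $2 \leq k \leq d-2$.  We show that~\eqref{eq:lower} applies to the
polynomial $\Phi$ of Lemma~\ref{lem:factor} with $\rho = 2/K$, using the
classical decomposition into trails~\cite{Sch}.  Given $B_{S-v}$, pair the
incoming with the outgoing edges uniformly at random at each vertex of
$S-v$.  The pairings split the edges into trails.  Every orientation admits
the same number of pairings, so given the pairings the trails are directed
independently and uniformly.  If $J$ trails have both ends at $v$, then $X_v$
is a sum of $d-2J$ fair signs.  Hence $\Phi(\tau) = \E(1+\tau^2)^J$, so that
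$e_1 = \E J$ and $2e_2 = \E J(J-1)$.

Form a multigraph on $S-v$ with one edge $uu'$ for each trail that enters
$S-v$ at $u$ and leaves at $u' \neq u$.  Let it have $T$ edges.  Its degrees
are at most $K$, so each edge is vertex-disjoint from at least $T-2K$
others.  The joint law of orientation and pairings is unchanged if the $K$
edges leaving $S-v$ at each $u$ are permuted independently at random.  Thus,
given the multigraph, each of its edges is counted in $J$ with probability
$K^{-2}$, and two vertex-disjoint edges are both counted with probability
$K^{-4}$.  It follows that $e_1 = K^{-2}\,\E T$ and
$$2e_2 \geq K^{-4} \, \E\,T(T-2K) \geq e_1^2 - 2e_1/K \, .$$
Since $\sum_j r_j^2 = e_1^2 - 2e_2$, we may take $\rho = 2/K$.

Write $x = x_S(v)$ and $Q_k := (k+1)y_k \leq 1$.  As $x/N \leq y_k$, we have
$x/(N-x) \leq Q_k/k$, and~\eqref{eq:lower} gives
\begin{equation} \label{eq:e2}
\phi(x/N) - \ell_k \leq \frac{3Q_k}{2Nk(k+1)} \, .
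\end{equation}

Next we compare $x/N$ with $y_k$.  By~\eqref{eq:var} and~\eqref{eq:Y},
$x = (d-k)(1-kc)/(k+1)$, where $c = c_{S-v}(u)$.  Lemma~\ref{lem:var} gives
$x_{S-v}(u) \leq (d-k-1)\beta_{k+1}$.  Apply~\eqref{eq:c} with
$\nu = d/(d-3)$ and use $d(d-2) \leq N^2$.  This gives
$1/(Nc) \geq 1 - z/(k+2)$, where
$$z := \frac{(d-k-1)(d-k-2)}{(d-2)(d-3)} \leq 1 \, .$$
Hence $c - 1/N \leq z/((k+1)N)$.  Since $\phi' \leq (k+1)/(2k)$ on
$[0,y_k]$,
\begin{equation} \label{eq:e3}
\gamma_k - \phi(x/N) \leq \frac{d-k}{2N} \Big( c - \frac1N \Big)
   \leq \frac{P_k}{2N(k+1)} \, , \qquad
   P_k := \binom{d-k}{3} \Big/ \binom{d-1}{3} \, .
\end{equation}

It remains to sum over $k \geq 2$.  We have $P_k \leq 1$ with
$\sum P_k = (d-4)/4$, and $Q_k \leq Q_2$ with $\sum Q_k = Q_2N/3$.  A sum
against decreasing weights is largest when the mass is moved as far left as
these constraints allow.  Therefore
\begin{align*}
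\sum_{k \geq 2} \frac{P_k}{k+1} &\leq
   \int_2^{2+(d-4)/4} \frac{d\xi}{\xi+1/2} = \log \frac{d+6}{10} \, , \\
\sum_{k \geq 2} \frac{Q_k}{k(k+1)} &\leq
   Q_2 \int_2^{2+N/3} \frac{d\xi}{\xi^2} \leq \frac{d-3}{2(d+5)} \, .
\end{align*}
Adding~\eqref{eq:e1}, \eqref{eq:e2} and~\eqref{eq:e3}
proves~\eqref{eq:clique}.
$\Cox$

\medskip

\noindent{\sc Proof of Proposition}~\ref{pr:party}:
The complement of $G$ is a perfect matching.  Starting from $S = V$, delete
the nonadjacent pairs one pair at a time.  The first pair contributes at
most $L + \Psi(d\beta_1)$ to $\log Z(V)$, and the last pair contributes
nothing.  It suffices to show that when $|V \setminus S| = k$, with $k$ even
and $2 \leq k \leq d-2$, the next pair $\{v,v'\}$ contributes at most
$\gamma_k + \gamma_{k+1}$.

Lemma~\ref{lem:var} gives
$$x' := x_{S-v}(v') \leq (d-k)\beta_{k+1} = Ny_{k+1} + \beta_{k+1} \, .$$
In Lemma~\ref{lem:lower} we have $\nu = 2d/(d-2)$ for $k=2$ and
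$\nu = d/(d-3)$ for $k \geq 4$.  In both cases $\nu x' \leq N/k$, so
$(k-1)\,c_{S-v}(v') \leq k/N$.  By~\eqref{eq:Y}, the net outflow $Y'$ along
the $k$ edges from $v'$ to $V \setminus S$ satisfies
$\E((Y')^2 \mid B_{S-v}) \geq k(1-k/N)$.

Now apply~\eqref{eq:var} to $v$.  Conservation of flow gives
$\sum_u Y_u = -Y'$, so
$$x_S(v) \leq Ny_k - \frac{k\beta_k}{k+1} \, .$$
By Lemma~\ref{lem:upper} the pair contributes at most
$\phi(y_k - p) + \phi(y_{k+1} + p')$, where $p = k\beta_k/((k+1)N)$ and
$p' = \beta_{k+1}/N$.  This is at most $\gamma_k + \gamma_{k+1}$ exactly when
$p/(1-y_k) \geq p'/(1-y_{k+1}-p')$.  With $\xi := 1 - (k+1)y_k \in [0,2k/N]$,
$$\frac{p}{1-y_k} = \frac{k(N-k)}{(k+1)(k+\xi)N^2} \, , \qquad
  \frac{p'}{1-y_{k+1}-p'} \leq \frac{N-k-1}{(k+1+\xi)N^2} \, .$$
After clearing denominators, the comparison of the two right sides reduces
to $(k+1)(k+\xi) \geq \xi(N-k)$.  This holds because $\xi(N-k) \leq 2k$.
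$\Cox$

\medskip

The graphs in this section are the ones for which our estimates have the
least room.  At the other extreme, Theorem~\ref{th:connected} leaves a gap
of order $(\log d)/d$ in the value of $\eta_d$.

\begin{question}
For fixed even $d \geq 6$, what is the limit superior of $\EO(G)^{1/n}$ over
connected simple $d$-regular graphs as $n \to \infty$?
\end{question}

\end{document}
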